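\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}{\bf Theorem}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Short Proofs of Two Upper Bounds on $A(n,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bounds of Mounits, Etzion and Litsyn on binary
single-error-correcting codes of length $9$ or $10$ modulo $12$ are
given short, self-contained proofs. Each proof combines a count of
triangles with the eigenvalues of the cube taken modulo $4$. No linear
program has to be solved. The same method gives $A(21,3)\le 87333$ and
$A(22,3)\le 172361$ by hand, and reduces the general inequalities of
these authors to single inner products.
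\end{abstract}

\section{Introduction}
The largest size of a binary code of length $n$ whose words are at
mutual Hamming distance at least $d$ is denoted by $A(n,d)$. We are
mainly concerned with $d=3$. The balls of radius one around the
codewords are then disjoint, so $A(n,3)\le 2^n/(n+1)$. Johnson
\cite{Joh} counted the words outside these balls and obtained
$$A(n,3)\le \frac{2^n}{n+2},\qquad n\text{ even}.$$
Best and Brouwer \cite{BB} used Delsarte's linear programming (LP)
bound \cite{Del} to show that
$$A(n,3)\le \frac{2^n}{n+3},\qquad n\equiv1 \pmod 4 .$$
Mounits, Etzion and Litsyn sharpened Johnson's count in \cite{MEL02}.
In \cite{MEL05} (see also \cite{MEL07}) they combined it with LP and
proved
\begin{align}
A(n,3)&\le \frac{2^n}{n+3+\frac{4}{n^2-3}},& n&\equiv 9 \pmod{12},\label{b9}\\
A(n,3)&\le \frac{2^n}{n+2+\frac{8}{n+3}},& n&\equiv 10 \pmod{12}.\label{b10}
\end{align}
These are Theorems 7 and 10 of \cite{MEL05}, the new analytic bounds
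of that paper, and we regard them as its main result.

The derivations in \cite{MEL05}, which is the version we compare with,
begin by expressing the distance distribution of the uncovered words
through intersection numbers. For (\ref{b9}), a general bound obtained
from this formula is combined with three further results: an LP
estimate of Roos and de Vroedt \cite{RV}, an extension of a theorem of
Best \cite{Be} that transfers the estimate to the next length, and the
size of optimal triple packings. For (\ref{b10}), a second general
bound is combined with a separate lemma proved by LP.

Sections II--IV prove (\ref{b9}) and (\ref{b10}) without quoting any of
these results. They use no distance distributions, intersection numbers
or Krawtchouk polynomials. Section V, which is not needed for
(\ref{b9}) and (\ref{b10}), gives short proofs of the general
Theorems 1, 2, 8 and 11 of \cite{MEL05}. We do not redo the numerical
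LP computations of that paper for $d=5$ or for constant weight codes.

Several ingredients are known. Counting uncovered words near a
\emph{complemented} uncovered word is the idea of \cite{MEL05}.
Lemma~\ref{tri} is the classical bound on triple packings \cite{Sch}.
Our eigenvalue inequalities are Delsarte inequalities in factored form,
and their use of residues modulo $4$ goes back to \cite{BB,RV}.
Operators on the cube replace Krawtchouk polynomials also in
\cite{FT,NS}, and Liu \cite{Liu} uses them with complementation and
congruences for $d=6$. Our contribution is the direct way in which these
ingredients are joined.

Until Section V, $\cC\subseteq\mathbb F_2^n$ is a code with $M\geq1$
words and minimum distance at least $3$. Put $N=n+1$ and $v=2^n$. Let
$e_1,\dots,e_n$ be the unit vectors, let $e_0=0$, and let $\bar x$ be
the complement of $x$. For real functions on $\mathbb F_2^n$ put
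$\ip\phi\psi=\sum_x\phi(x)\psi(x)$ and
$$(B\phi)(x)=\sum_{i=0}^n\phi(x+e_i),\qquad (J\phi)(x)=\phi(\bar x).$$
The operators $B$ and $J$ are symmetric, they commute, and they preserve
pointwise inequalities. A number also stands for a constant function or
a scalar operator. The characters $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$,
$S\subseteq\{1,\dots,n\}$, form an orthogonal basis, and
\begin{equation}\label{eig}
B\chi_S=(N-2|S|)\chi_S,\qquad J\chi_S=(-1)^{|S|}\chi_S .
\end{equation}
A \emph{hole} is a word at distance at least $2$ from every codeword.
Let $\cH$ be the set of holes, and let $f$ and $h$ be the indicator
functions of $\cC$ and $\cH$. Then
$$h=1-Bf,\qquad |\cH|=v-NM .$$

\section{Holes Near a Given Word}
We first show that every word has a certain number of holes nearby.

\begin{lemma}\label{tri}
Suppose that $E$ edges remain after edge-disjoint triangles are deleted
from the complete graph $K_m$. If $m\equiv4\pmod 6$, then $2E\ge m+2$.
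If $m\equiv5\pmod6$, then $2E\ge8$.
\end{lemma}
\begin{pf}
All degrees have the parity of $m-1$, and $E\equiv\binom m2\pmod3$. In
the first case the degrees are odd, so $E\ge m/2$. Equality is
impossible, since $3$ divides $E$ but not $m/2$. In the second case
$E\equiv1\pmod 3$, and $E\ne1$ because the degrees are even.
\end{pf}

\begin{lemma}\label{loc}
The following hold at every word.
\begin{itemize}
\item[(a)] If $N\equiv4\pmod6$, then $B^2h\ge(2N+2)h$.
\item[(b)] If $N\equiv5\pmod6$, then $B^2h\ge N+1+7h$.
\item[(c)] If $N$ is odd, then $Bh\ge1-f$.
\end{itemize}
\end{lemma}
\begin{pf}
Fix $x$. Join distinct $i,j\in\{0,\dots,n\}$ when $x+e_i+e_j$ is a hole.
If this graph has $E$ edges, then
$$(B^2h)(x)=Nh(x)+2E .$$
A pair $ij$ is a non-edge exactly when $x+e_i+e_j+e_k\in\cC$ for some
$k$, and this $k$ is unique.

If $x$ is a hole, then $k\notin\{i,j\}$, so the triangles $ijk$
partition the non-edges, and Lemma~\ref{tri} applies with $m=N$.
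Otherwise $x+e_l\in\cC$ for a unique $l$. Every pair $lj$ is then a
non-edge with $k=j$, and the other non-edges are partitioned into
triangles avoiding $l$. So Lemma~\ref{tri} applies with $m=N-1$.

In (a) we get $2E\ge N+2$ at holes, and there is nothing to prove
elsewhere. In (b) we get $2E\ge8$ at holes and $2E\ge N+1$ elsewhere.

For (c), let $x\notin\cC$. Then $(B^2f)(x)=2\sum_{i<j}f(x+e_i+e_j)$ is
even. Hence the nonnegative integer $(Bh)(x)=N-(B^2f)(x)$ is odd.
\end{pf}

\section{Holes at Small Distances}
For (\ref{b9}) we superimpose the code and its complement. This removes
the eigenvalue $0$ of $B$.

\begin{theorem}\label{t9}
If $n\equiv9\pmod{12}$, then $\dfrac vM\ge n+3+\dfrac4{n^2-3}$.
\end{theorem}
\begin{pf}
Put
$$F=f+Jf,\quad H=h+Jh=2-BF,\quad L=N^2-B^2 .$$
By (\ref{eig}), $L$ is positive semidefinite and annihilates constants.
Since $JF=F$, only characters with $|S|$ even occur in $F$. On these the
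eigenvalue of $B$ is $2$ modulo $4$, so that of $B^2$ is at least $4$.
Hence
\begin{equation}\label{gap}
\ip H{LH}=\ip F{B^2LF}\ge4\ip F{LF}.
\end{equation}
The functions $F$, $BF$ and $H$ take values in $\{0,1,2\}$, and their
sums are $2M$, $2NM$ and $2|\cH|$. Therefore
$$\ip F{LF}=N^2\|F\|^2-\|BF\|^2\ge2N^2M-4NM .$$
Lemma~\ref{loc}(a) gives $LH\le(N^2-2N-2)H=(n^2-3)H$, so
$$\ip H{LH}\le(n^2-3)\|H\|^2\le4(n^2-3)|\cH| .$$
Now (\ref{gap}) yields $(n^2-3)|\cH|\ge2N(N-2)M=2(n^2-1)M$. Since
$v/M=n+1+|\cH|/M$, this is the claim.
\end{pf}

For $n=21$ the theorem gives $M\le87348$. The better value that
\cite{MEL05} finds by LP comes from treating the constant component of
$F$ separately.

\medskip\noindent\underline{\emph{Example 1}}:
Let $n=21$, $\rho=M/v=1/(24+\delta)$ and $\eta=1-22\rho$. Put
$F_0=F-2\rho$ and $H_0=H-2\eta=-BF_0$. On the characters occurring in
$F_0$, the eigenvalues of $B^2$ lie in $[4,324]$. Thus
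$\|BH_0\|^2\le328\|H_0\|^2-1296\|F_0\|^2$, and Lemma~\ref{loc}(a) gives
\begin{align*}
0&\le\ip H{(B^2-46)H}\\
&\le1752\eta^2v+282\|H_0\|^2-1296\|F_0\|^2 .
\end{align*}
Substituting $\|H_0\|^2\le4\eta(1-\eta)v$ and
$\|F_0\|^2\ge2\rho(1-2\rho)v$, we find $73\delta^2+1218\delta\ge16$.
As $\delta>0$, it follows that $\delta>0.0131$. Hence
$A(21,3)\le87333$.

\section{Holes at Large Distances}
For (\ref{b10}) we apply Lemma~\ref{loc}(b) at the complements of the
codewords. The eigenvalues show that nearly all of these complements are
holes when the code is large.

\begin{theorem}\label{t10}
If $n\equiv10\pmod{12}$, then $\dfrac vM\ge n+2+\dfrac8{n+3}$.
\end{theorem}
\begin{pf}
Put
$$\Delta=v-(n+2)M,\qquad T=JB,\qquad P=\ip f{Tf}.$$
By Lemma~\ref{loc}(c), the function $u=Bh-1+f$ is nonnegative. Its sum
is $N(v-NM)-v+M=n\Delta$, so $\Delta\ge0$. By Lemma~\ref{loc}(b),
$$Bu=B^2h-N+1-h\ge2+6h=8-6Bf .$$
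Since $Tf\le1$, we obtain
\begin{equation}\label{count}
n\Delta\ge\ip{Tf}u=\ip{Jf}{Bu}\ge8M-6P .
\end{equation}
By (\ref{eig}), every eigenvalue of $T$ is $3$ modulo $4$. Hence
$(T+1)(T-3)$ is positive semidefinite. We keep only the constant
component of $f$, whose squared norm is $M^2/v$, and use
$\|Tf\|^2=NM$:
\begin{align*}
(N-3)M-2P&=\ip f{(T+1)(T-3)f}\\
&\ge(N+1)(N-3)M^2/v .
\end{align*}
Thus $2P\le(N-3)M\Delta/v\le\Delta$. Now (\ref{count}) gives
$(n+3)\Delta\ge8M$, which is the claim.
\end{pf}

Again the numerical value in \cite{MEL05} needs only one more fact
about the eigenvalues.

\medskip\noindent\underline{\emph{Example 2}}:
Let $n=22$ and $v/M=24+\delta$. No eigenvalue of $T$ is below $-21$, so
$$(T+21)(T+1)(T-3)=T^3+19T^2-45T-63$$
is positive semidefinite. Lemma~\ref{loc}(b) says that
$B^3f\le498+7Bf$, whence $\ip f{T^3f}\le498M+7P$. Keeping the constant
component as before, we get $21120M^2/v\le872M-38P$. By (\ref{count}),
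$6P\ge(8-22\delta)M$. Together these give
$19\delta^2+568\delta\ge192$. As $\delta>0$, it follows that
$\delta>0.33428$. Hence $A(22,3)\le172361$.

\medskip
The recent computations of Tseng and Yu \cite{TY} report no improvement
at either of these two lengths.

\section{Generalization to Other Distances and Schemes}
Now let $\cC$ be a code with $M$ words and minimum distance at least
$2e+1$, $e\ge1$, in a metric association scheme with $v$ points,
valencies $v_0,\dots,v_n$ and intersection numbers $p_{i,j}^k$. Let
$X_i$ be the distance-$i$ matrix, so that $X_iX_j=\sum_kp_{i,j}^kX_k$.
Put $B=X_0+\dots+X_e$ and $V=v_0+\dots+v_e$. The holes are the points at
distance more than $e$ from $\cC$, and again $h=1-Bf$.

The distance distribution of $\cC$ is $A_k=\ip f{X_kf}/M$. Define
$R_i=\ip f{X_iB^2f}/M$. Multiplying out gives the expression used in
\cite{MEL05},
$$R_i=\sum_k\Big(\delta_{i,k}+2\sum_{j=1}^ep_{i,j}^k
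+\sum_{l=1}^n\sum_{j,m=1}^ep_{l,m}^kp_{i,j}^l\Big)A_k .$$
The term $l=0$ is absent because $A_1=\dots=A_e=0$. Write $NC(x,k)$ for
the number of codewords at distance $k$ from $x$.

\begin{theorem}\label{gen1}
The number of ordered pairs of holes at distance $i$ is
$vv_i+M(R_i-2Vv_i)$. If there are holes, $q_0,\dots,q_n$ are real, and
$$\xi=\max_{x\in\cH}\sum_iq_i\sum_{k=e+1}^{e+i}NC(x,k)\sum_{j=0}^ep_{i,j}^k,$$
then
$$\xi\,(v-VM)\ge M\sum_iq_i(Vv_i-R_i).$$
\end{theorem}
\begin{pf}
For the first claim, expand $\ip{1-Bf}{X_i(1-Bf)}$. For the second, put
$Q=\sum_iq_iX_i$. Then $\xi$ is the maximum of $QBf$ on $\cH$, so
$\xi|\cH|\ge\ip{1-Bf}{QBf}$. This is the stated inequality.
\end{pf}

The first claim is Theorem 1 of \cite{MEL05}. The second gives its
Theorem 2 on division by $\xi$. That step requires $\xi>0$, a condition
left implicit there.

For the last result we return to $\mathbb F_2^n$, $n\ge2e+1$, where
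$JX_t=X_{n-t}$. Let $A(n,d,w)$ be the largest size of a binary code of
length $n$, distance $d$ and constant weight $w$. Fix $r\in\{1,2\}$ and
put
$$\lambda(m)=\begin{cases}(e+1)\lfloor m/(e+1)\rfloor,&r=1,\\[2pt]
\binom{e+2}2A(m+1,2e+2,e+2),&r=2,\end{cases}$$
$$\alpha=\sum_{j=1}^r\binom{n-e}j-\lambda(n-e),\quad
\beta=\sum_{j=0}^r\binom nj-\lambda(n).$$
Let $Y=X_{e-r+1}+\dots+X_e$, with row sum $y=\binom{n+r-1}e$, and let
$$W_t=\frac{\ip f{X_{n-t}Bf}}M=\sum_{i=0}^{e+t}A_{n-i}\sum_{j=0}^ep_{n-t,j}^{n-i}.$$

\begin{theorem}\label{gen2}
We have $\dfrac vM\ge2V+\dfrac{\alpha y-U}{\lambda(n)}$, where
$$U=\sum_{i=n-r}^nR_i-\beta\sum_{t=0}^eW_t+\alpha\sum_{t=e-r+1}^eW_t .$$
\end{theorem}
\begin{pf}
Put $Z=X_0+\dots+X_r$. We claim that $Zh\ge\beta h+\alpha Yf$. By
translation it suffices to check this at the word $0$, that is, to count
the holes of weight at most $r$.

Call a codeword \emph{near} if its weight lies in $[e+1,e+r]$. A near
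codeword covers $\binom{e+r}r$ words of weight at most $r$, and a
heavier one covers none. For $r=1$ the near codewords have disjoint
supports. For $r=2$, appending a bit turns them into a code of constant
weight $e+2$ and distance at least $2e+2$. So together they cover at
most $\lambda(n)$ such words. This proves the claim when $0$ is a hole.

Suppose that a codeword $c$ has weight in $[e-r+1,e]$. It fails to cover
exactly $\sum_{j=1}^r\binom{n-e}j$ words of weight at most $r$, and all
other codewords have weight above $e$. For $r=2$, append a bit to $c$ to
make its weight $e$. For both values of $r$, the near codewords avoid
the $e$ coordinates of $c$, so they cover at most $\lambda(n-e)$ of
these words. In the remaining case $h(0)=(Yf)(0)=0$, and the claim is
trivial.

The claim reads $Kf\le\lambda(n)$, where $K=(Z-\beta)B+\alpha Y$ has row
sum $\lambda(n)V+\alpha y$. Since $Jh\ge0$ and $\ip f{JBKf}=MU$,
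\begin{align*}
0&\le\ip{1-JBf}{\lambda(n)-Kf}\\
&=\lambda(n)v-M\big(2\lambda(n)V+\alpha y-U\big).
\end{align*}
Division by $\lambda(n)M$ completes the proof.
\end{pf}

Theorems 8 and 11 of \cite{MEL05} are the cases $r=1$ and $r=2$, with
$U$ replaced by its maximum under Delsarte's constraints.

\end{document}
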